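\documentclass[prl,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Can conditional probabilities account for the nonlocality of a quantum state?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commenting on the loophole-free Bell tests of 2015, M.~Iannuzzi suggested that a
``measurement loophole'' remains, because the result at one detector is conditioned on the
result at the other. A precise version of this idea is a hidden-variable model in which
Bob's response may depend on Alice's outcome, but not on her setting. C.~Vieira
{\it et al.}, arXiv:2510.12886, proved that such models are no stronger than local ones when
Alice's measurements have two outcomes and include a deterministic one. I prove that this
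equivalence fails from three outcomes on. For every $k\ge3$ there is a finite-dimensional
Bell-nonlocal state for which a single such model reproduces exactly all measurements of Bob,
together with all $k$-outcome measurements of Alice and all her projective measurements with
outcomes numbered by decreasing rank. The same state is local for all two-outcome
measurements of Alice, yet violates a Bell inequality with three-outcome ones. Finally, an
explicit example with five pairs of qubits answers in the negative the open question of
Vieira {\it et al.} on settings closed under reversal of the outcomes.
\end{abstract}

\maketitle

\section{Introduction}

The experiments of Refs.~\cite{Hensen,Giustina,Shalm} violated Bell inequalities with the
detection and locality loopholes closed at the same time. Soon afterwards Iannuzzi
\cite{Iannuzzi} argued that they leave open a further loophole, which originates in the use
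of conditional probabilities. To see what can be made of this idea, I begin with the scheme
of such tests.

Alice chooses a setting $x$ and obtains an outcome $a$. Bob chooses $y$ and obtains $b$. The
statistics have a {\it local model} \cite{Bell} if
\begin{equation}
p(a,b|x,y)=\int d\nu(\lambda)\,p_A(a|x,\lambda)\,p_B(b|y,\lambda),
\label{local}
\end{equation}
where $\nu$ is a probability measure independent of the settings. For counters placed behind
polarizers, (\ref{local}) implies the Clauser--Horne (CH) inequality \cite{CH} between
coincidence and single-count probabilities,
\begin{equation}
p_{12}(x,y)-p_{12}(x,y')+p_{12}(x',y)+p_{12}(x',y')\le p_1(x')+p_2(y).
\label{CH}
\end{equation}

Ref.~\cite{Iannuzzi} writes $p_{12}$ as a single-count probability times a conditional
probability. It attributes violations of (\ref{CH}) to values of the latter that exceed
$p_2$. By itself this is not a loophole: every joint distribution can be written in that way,
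and two copies of one coin already show such an excess. The idea acquires content when the
conditioning is imposed on the hidden variables and involves the distant outcome only:
\begin{equation}
p(a,b|x,y)=\int d\nu(\lambda)\,p_A(a|x,\lambda)\,p_B(b|a,y,\lambda).
\label{cond}
\end{equation}
I will call (\ref{cond}) a {\it conditional model}. It is known in the literature as a local
model with outcome communication, or LHV+Out \cite{Chaves,Brask,Vieira}. At spacelike
separation it requires a superluminal influence, although one of a restricted kind.

Conditional models reproduce all nonsignalling statistics with two settings and two outcomes
per party \cite{Brask}. Some quantum statistics with more settings rule them out
\cite{Chaves}, as was confirmed experimentally \cite{Ringbauer}. The strongest result on
quantum states is due to Vieira {\it et al.} \cite{Vieira}; see also the recent review
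\cite{Review}. They prove that if nonsignalling statistics have a conditional model, Alice
has two outcomes, and one of her settings is deterministic, then the statistics have a local
model. Hence no nonlocal qubit--qudit state has a conditional model for all projective
measurements. They find an advantage for conditional models when Alice is confined to a
hemisphere of the Bloch sphere. They then ask whether the advantage always disappears if every
setting is accompanied by its outcome-reversed version, and give evidence that it does.

Theorem~\ref{main} below shows that with three or more outcomes there are nonlocal states for
which the loophole stays open, even when deterministic settings, permutations of the outcomes
and coarse-grainings are all included. It also answers a question raised by Nguyen and G\"uhne
\cite{Nguyen}: can three-outcome measurements violate a Bell inequality on a state for which
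all two-outcome measurements fail? They settled the analogous question for steering, and I know
of no earlier answer for Bell nonlocality. Theorem~\ref{anti} settles the question on reversed
outcomes.

\section{Role of the number of outcomes in a conditional model}

The labels of Alice's outcomes matter in (\ref{cond}). If each setting could use labels of its
own, the outcome would reveal the setting. The admissible labels must therefore be specified.
For a system $\C^d$ let $\mathcal A_k$ be the set of all positive operator-valued measures
(POVMs) $(M_1,\dots,M_{d^2})$, with zero effects allowed, such that
\begin{equation}
\tr M_j\le kd/j\qquad\text{for all }j.
\label{family}
\end{equation}
This set contains every POVM with outcomes in $\{1,\dots,k\}$, in any order, including the
deterministic ones. It also contains every POVM with at most $d^2$ outcomes numbered by
nonincreasing trace. In particular it contains every projective measurement numbered by
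nonincreasing rank, and every orthonormal basis in each of its $d!$ orders.

\begin{theorem}\label{main}
For every $k\ge3$ there is a finite-dimensional state $\rho$, in which Alice's dimension $d$
satisfies $\log d=O(\log^2k)$, with the following properties.

(i) $\rho$ violates a Bell inequality with projective measurements that have three outcomes
for Alice and two for Bob.

(ii) A single conditional model reproduces exactly the statistics of $\rho$ for all
measurements in $\mathcal A_k$ and all POVMs of Bob.

(iii) A single local model reproduces exactly the statistics of $\rho$ for all two-outcome
POVMs of Alice and all POVMs of Bob.
\end{theorem}

The idea is to hide a noisy entangled pair in one of many overlapping subspaces of Alice's
system. The subspace is named by a flag, which only Bob holds. Three-outcome measurements
force a local hidden variable to be compatible with at most two flags. In contrast, Alice can
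answer any single yes--no question consistently with many flags at once. In a conditional
model her outcome tells Bob when the relevant question has been answered ``yes''.

The Bell inequality below uses state exclusion \cite{CFS,JRS}. Exclusion has been applied
before to communication bounds \cite{HB} and to nonlocality \cite{Renner}, and exponentially
small detection thresholds go back to Ref.~\cite{Massar}. Hidden pure states, a party who may
abstain, and flagged erasure are familiar devices in local models \cite{Werner,Gisin,Hirsch}.
The additional ingredients are Lemmas~\ref{alice} and~\ref{bob}, which let both parties use
many hidden states simultaneously without any error.

\subsection{The state}

A unit vector and its projector are denoted by the same letter, and $*$ is complex
conjugation. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_2$. I will use repeatedly that a uniformly random unit vector $\psi\in\C^n$
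satisfies
\begin{equation}
\Pr\big(|\langle\phi|\psi\rangle|^2\ge1-u\big)=u^{n-1},\qquad 0\le u\le1.
\label{cap}
\end{equation}

For an integer $D\ge6$, and with $C$ the absolute constant of Lemma~\ref{embed}, set
\begin{gather*}
t=\lceil(4/3)^{D-1}\rceil,\quad \epsilon=\frac1{2t^2},\quad q=\epsilon^{D-1},\quad
m=1+\frac1q,\quad \delta=\frac{\epsilon}{2000D},\quad \gamma=\frac{\delta^2}{14m},\\
s=\lceil CD^2/\gamma^2\rceil,\quad r=Ds,\quad R=200D,\quad d=Rs=200r,\\
K=2Rk,\quad w=\frac1{2K(1+2\ln d)},\quad \kappa=\tfrac12mq(1-q)^{m-2},\quad \eta=\kappa w.
\end{gather*}
The number $m$ is an integer, $\kappa\ge\frac12(1-q)^{1/q-1}\ge1/(2e)$, and $\ln d=O(D^2)$.
Thus $\eta\ge c/(kD^3)$ for an absolute constant $c>0$. Since $t$ grows exponentially in $D$,
one can fix $D=O(\log k)$ so that
\begin{equation}
\eta t\ge5D.
\label{choice}
\end{equation}
Then $d\ge t\ge k$ and $\log d=O(\log^2k)$.

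A {\it flag} is an index $T\in\{1,\dots,d\}$, and $\E_T$ is the uniform average over flags.
Given isometries $V_T:\C^D\otimes\C^s\to\C^d$, write
\[
\Pi_T=V_TV_T^\dagger,\qquad B_T(M)=s^{-1}\tr_{\C^s}\big(V_T^\dagger MV_T\big).
\]
The map $B_T$ is positive and $B_T(I)=I$.

\begin{lemma}\label{embed}
If the absolute constant $C$ is large enough, the $V_T$ can be chosen so that

(a) $\|V_T^\dagger V_{T'}\|\le1/2$ for all $T\ne T'$;

(b) $\tr(\Pi_T\Pi_{T'})\ge r/400$ for all $T,T'$;

(c) $\E_T\|d\,B_T(M)-(\tr M)I\|\le\frac{\gamma}{4}\tr M$ for all $M\ge0$.
\end{lemma}

\begin{proof}
The method is the usual one of concentration and nets \cite{HLSW}. Take $V_T=U_TV$, with $V$ a
fixed isometry and $U_1,\dots,U_d$ independent Haar unitaries. By Corollary~17 of
Ref.~\cite{Meckes}, if a real function $F$ of independent Haar unitaries on $\C^d$ is
$L$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt distances, then
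\begin{equation}
\Pr(F\ge\E F+u)\le e^{-du^2/(12L^2)}.
\label{conc}
\end{equation}
Recall also that the unit sphere of $\C^n$ has a $1/4$-net of at most $9^{2n}$ points.

(a) The norm of $V_T^\dagger V_{T'}$ is at most twice the largest modulus of its matrix
elements between points of a net in $\C^r$. By (\ref{cap}), each modulus exceeds $1/4$ with
probability $(15/16)^{d-1}$. A given pair therefore fails with probability at most
$9^{4r}(15/16)^{d-1}\le2e^{-d/50}$.

(b) The case $T=T'$ is trivial. Otherwise the trace has mean $r^2/d=r/200$, and it is a
$2\sqrt r$-Lipschitz function of the Haar unitary $U_T^\dagger U_{T'}$. By (\ref{conc}),
applied to its negative, a given pair fails with probability at most $e^{-c_1d^2}$. Here
$c_1>0$ is absolute.

(c) Define the seminorm $\Gamma(H)=\E_T\|d\,B_T(H)-(\tr H)I\|$ on Hermitian operators, and fix
a unit vector $\phi$. The $(i,j)$ entry of $d\,B_T(\phi)$ is
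$\langle\phi|U_TXU_T^\dagger|\phi\rangle$, where $X=RV(|j\rangle\langle i|\otimes I)V^\dagger$.
Its mean is $\tr X/d=\delta_{ij}$, and its variance is at most $\tr(X^\dagger X)/d^2=1/s$.
Hence the mean of $\Gamma(\phi)$ is at most $D/\sqrt s\le\gamma/16$.

Since $\|\chi-\chi'\|_1\le2\big\||\chi\rangle-|\chi'\rangle\big\|$ for pure states,
$d\,B_T(\phi)$ is $2R$-Lipschitz in $U_T$. So $\Gamma(\phi)$ is $2R/\sqrt d$-Lipschitz in
$(U_1,\dots,U_d)$. By (\ref{conc}),
\[
\Pr\big(\Gamma(\phi)>\gamma/8\big)\le e^{-c_2d^2\gamma^2/R^2}\le e^{-c_2Cd/200},
\]
with $c_2>0$ absolute. For large $C$, a union bound shows that with positive probability (a)
and (b) hold and $\Gamma\le\gamma/8$ on a $1/4$-net in $\C^d$.

Let $\Gamma_0$ be the supremum of $\Gamma$ over pure states. The spectral theorem gives
$\Gamma(H)\le\Gamma_0\|H\|_1$. Every pure state is within $1/2$ of a net point in trace norm,
so $\Gamma_0\le\gamma/8+\Gamma_0/2$. Thus $\Gamma_0\le\gamma/4$, which proves (c).
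\end{proof}

Let $\Phi$ be the projector onto $D^{-1/2}\sum_i|ii\rangle$, and put
$\omega=v\Phi+(1-v)I/D^2$ with $v=(1-\epsilon)^2$. Bob's space is
$(\C^D\otimes\C^d)\oplus\C|\emptyset\rangle$. It holds his half of $\omega$ together with the
flag, or else an erasure symbol. The state of Theorem~\ref{main} is
\begin{equation}
\rho=\eta\rho_1+(1-\eta)\,\rho_A\otimes|\emptyset\rangle\langle\emptyset|,\qquad
\rho_1=\E_T\;V_T\Big(\omega\otimes\frac{I_s}{s}\Big)V_T^\dagger\otimes|T\rangle\langle T|.
\label{state}
\end{equation}
Here $V_T$ acts on Alice's half of $\omega$ and on $\C^s$, and $\rho_A=\tr_B\rho_1$. For a unit
vector $\phi\in\C^D$,
\begin{equation}
\tr\big[(M\otimes\phi^*\otimes|T\rangle\langle T|)\rho_1\big]
=\frac1{dD}\tr[B_T(M)\sigma_\phi],\qquad \sigma_\phi=v\phi+(1-v)\frac ID.
\label{born}
\end{equation}

\subsection{Violation with three outcomes}

The next lemma is a subspace version of the exclusion criterion of Ref.~\cite{CFS}. Its proof
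splits the Gram matrix as in Ref.~\cite{JRS}.

\begin{lemma}\label{excl}
Let $W_1,W_2,W_3:\C^n\to\C^{n'}$ be isometries, with $n'\ge6n$ and
$\|W_i^\dagger W_j\|\le1/2$ for $i\ne j$. Then there is a projective measurement
$(Q_1,Q_2,Q_3)$ on $\C^{n'}$ such that $Q_lW_l=0$ for each $l$.
\end{lemma}

\begin{proof}
Put $W=(W_1\ W_2\ W_3)$. For $\{i,j,l\}=\{1,2,3\}$, let $G_l$ be the operator on $\C^{3n}$ that
vanishes on block $l$ and equals
\[
\begin{pmatrix}I/2&W_i^\dagger W_j\\ W_j^\dagger W_i&I/2\end{pmatrix}\ge0
\]
on blocks $i,j$. Then $W^\dagger W=G_1+G_2+G_3$. Stacking the three maps
$G_l^{1/2}:\C^{3n}\to\C^{2n}$ gives a map $Y:\C^{3n}\to\C^{6n}$ with $Y^\dagger Y=W^\dagger W$.
Hence $W=ZY$ for some isometry $Z:\C^{6n}\to\C^{n'}$. Let $Q_l$ project onto the image under
$Z$ of the $l$th summand $\C^{2n}$, and add $I-ZZ^\dagger$ to $Q_3$. Since $G_l^{1/2}$ vanishes
on block $l$, one has $Q_lW_l=0$.
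\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take a maximal set of unit vectors in $\C^D$ whose pairwise overlaps have modulus at most
$1/2$. The caps $|\langle\xi|\psi\rangle|^2>1/4$ around its elements $\xi$ cover the sphere. By
(\ref{cap}) the set therefore has at least $t$ elements, $\xi_1,\dots,\xi_t$. Bob's settings
are the pairs $(T,y)$ with $1\le y\le t$. He tests the projector
$\xi_y^*\otimes|T\rangle\langle T|$, and $b=1$ denotes a count.

Alice has two kinds of settings. For each triple of flags ${\bf T}=(T_1<T_2<T_3)$, she uses
Lemma~\ref{excl} with $W_l=V_{T_l}$. For each flag $T$ and each triple
${\bf y}=(y_1<y_2<y_3)$, she takes the measurement $(Q_l)$ on $\C^D$ that Lemma~\ref{excl}
gives for the vectors $\xi_{y_l}$. She then measures $V_T(Q_l\otimes I)V_T^\dagger$, with
$I-\Pi_T$ added to the third effect.

Every local model satisfies
\begin{equation}
\mathcal I=\sum_{T,y}p(b=1|T,y)-dt\sum_{{\bf T},l,y}p(l,1|{\bf T};T_l,y)
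-\sum_{T,{\bf y},l}p(l,1|T,{\bf y};T,y_l)\le4.
\label{bell}
\end{equation}
It suffices to check this for a deterministic strategy. Let $n_T$ be the number of $y$ for
which Bob counts at $(T,y)$. The first sum is $\sum_Tn_T\le dt$. If three flags have $n_T>0$,
the second sum is at least $1$, whatever Alice answers for that triple, and so
$\mathcal I\le0$. Otherwise at most two $n_T$ are nonzero. The third sum is at least
$\sum_T\binom{n_T}{3}$, and $n-\binom n3\le2$ for every integer $n\ge0$. Hence
$\mathcal I\le4$.

For $\rho$, Eq.~(\ref{born}) shows that the first sum is $\eta t/D$ and that the second
vanishes. Each pair $(T,{\bf y})$ contributes
$\frac{\eta}{dD}(1-v)\sum_l\tr Q_l/D=\frac{\eta(1-v)}{dD}$ to the third. Using $1-v\le t^{-2}$
and (\ref{choice}),
\[
\mathcal I=\frac\eta D\Big[t-\binom t3(1-v)\Big]\ge\frac{5\eta t}{6D}\ge\frac{25}6>4.\qedhere
\]
\end{proof}

\subsection{Alice's response}

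A {\it candidate} is a pair $z=(T,\psi)$, made of a uniform flag and an independent uniform
unit vector $\psi\in\C^D$. The hidden variable will contain $m$ independent candidates
$z_1,\dots,z_m$. Call a function of them {\it additive} if, for fixed flags, it is a sum of
terms each of which depends on at most one $\psi_i$.

Alice needs a response that is correct conditionally on each single candidate. Problems with
prescribed conditional expectations also arise in the theory of posterior beliefs
\cite{Arieli}. The following lemma gives an explicit additive solution.

\begin{lemma}\label{alice}
Let $h(T,\psi)\ge0$ be continuous in $\psi$ and have mean $\mu$. Suppose that
\begin{equation}
h\le1-\delta,\qquad \min_\psi h(T,\psi)\ge\delta\max_\psi h(T,\psi)\ \ \text{for all }T,\qquad
\E_T\max_\psi|h(T,\psi)-\mu|\le\gamma\mu.
\label{hyp}
\end{equation}
Then there is an additive function $f(z_1,\dots,z_m)\in[0,1]$ such that $\E[f|z_i]=h(z_i)$ for
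every $i$.
\end{lemma}

\begin{proof}
If $\mu=0$, take $f=0$. Otherwise set $\theta(T)=\min\{1,\max_\psi h(T,\psi)/\mu\}$ and write
$h=\theta g$, with $g=\mu$ where $\theta=0$. The first two conditions in (\ref{hyp}) give
$\delta\mu\le g\le1-\delta$. The third gives $\bar\theta:=\E_T\theta\ge1-\gamma$. Thus
$\mu':=\mu/\bar\theta$ lies between $\mu$ and $(1+\delta/2)\mu$.

The function $u=\theta(g-\mu')=h-\mu\theta/\bar\theta$ has mean zero, and
\[
\E_T\max_\psi|u|\le\gamma\mu+\mu\,\E_T|1-\theta/\bar\theta|
\le\gamma\mu+2\mu(1-\bar\theta)\le3\gamma\mu.
\]
Define
\[
\alpha(T)=\min\Big\{1,\ \frac{2}{\delta\mu}\max_\psi|g(T,\psi)-\mu'|\Big\},\qquad
\chi=\theta(1-\alpha),\qquad \bar\chi=\E_T\chi.
\]
Then $\bar\chi\ge1-\gamma-6\gamma/\delta\ge1-\delta/(2m)$, so
\begin{equation}
\bar\theta^{\,m}\ge\bar\chi^{\,m}\ge1-\delta/2.
\label{powers}
\end{equation}
With $L_-=(1-\delta/2)\mu$ and $L_+=1-\delta/2-\mu$, one has
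\begin{equation}
-\alpha L_-\le g-\mu'\le\alpha L_+.
\label{range}
\end{equation}
For $\alpha<1$ this holds because $L_\pm\ge\delta\mu/2$. For $\alpha=1$ it follows from the
bounds on $g$ and $\mu'$.

Now take
\begin{equation}
f=\mu\prod_{j=1}^m\frac{\theta(T_j)}{\bar\theta}
+\sum_{i=1}^mu(z_i)\prod_{j\ne i}\frac{\chi(T_j)}{\bar\chi}.
\label{f}
\end{equation}
This function is additive. Independence and $\E u=0$ give
$\E[f|z_i]=\mu\theta(T_i)/\bar\theta+u(z_i)=h(z_i)$.

It remains to bound $f$. Put $\Theta=\prod_j\theta(T_j)\in[0,1]$. The sum
$\sum_i\alpha(T_i)\prod_{j\ne i}(1-\alpha(T_j))$ is at most $1$, since it is the probability
that exactly one of $m$ independent events occurs. By (\ref{powers}) and (\ref{range}),
\[
0=\Theta\Big(\mu-\frac{L_-}{1-\delta/2}\Big)\le f\le\Theta\,\frac{\mu+L_+}{1-\delta/2}\le1.
\qedhere
\]
\end{proof}

For an operator $M\ge0$ on $\C^d$, put
\[
h_M(T,\psi)=\tr[B_T(M)\tau_\psi],\qquad \tau_\psi=(1-\epsilon)\psi+\epsilon I/D.
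\]
Its mean is $\mu=\tr(M\rho_A)$. I now check the conditions (\ref{hyp}). The second holds
because
\begin{equation}
\frac{\epsilon}{r}\tr(M\Pi_T)=\frac\epsilon D\tr B_T(M)\le h_M(T,\psi)\le\tr B_T(M)
\le\frac Rd\tr M.
\label{sandwich}
\end{equation}
For the third, write $\mu_0=\tr M/d$. Lemma~\ref{embed}(c) gives
$\E_T\max_\psi|h_M-\mu_0|\le\gamma\mu_0/4$. Hence $|\mu-\mu_0|\le\gamma\mu_0/4$, and
$\E_T\max_\psi|h_M-\mu|\le\gamma\mu_0/2\le\gamma\mu$.

The first condition holds, by (\ref{sandwich}), whenever $\tr M\le d/(2R)$. If instead
$0\le M\le I$, it holds for at least one of $M$ and $I-M$. Indeed, suppose it failed for both.
Then $h_M<\delta$ at some $(T,\psi)$ and $h_{I-M}<\delta$ at some $(T',\psi')$. By
(\ref{sandwich}), both $\tr(M\Pi_T)$ and $\tr((I-M)\Pi_{T'})$ would be smaller than
$r\delta/\epsilon$. Since the square of an effect is bounded by the effect itself,
\[
\tr(\Pi_T\Pi_{T'})=\|\Pi_T\Pi_{T'}\|_2^2
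\le\big(\|\Pi_TM\|_2+\|(I-M)\Pi_{T'}\|_2\big)^2<\frac{4r\delta}{\epsilon}<\frac r{400}.
\]
This contradicts Lemma~\ref{embed}(b).

Call $M\ge0$ {\it admissible} if $M\le I$ or $\tr M\le d/(2R)$. Apply Lemma~\ref{alice} to
$h_M$, or apply it to $h_{I-M}=1-h_M$ and take the complement. For every admissible $M$ this
gives an additive function $f_M\in[0,1]$ with
\begin{equation}
\E[f_M|z_i]=h_M(z_i)\qquad(i=1,\dots,m).
\label{fM}
\end{equation}
In particular $f_I=1$.

\subsection{Bob's response}

Bob must select a candidate that suits his measurement without biasing the others, because
Alice's response depends on all of them. He does so by acting only when exactly two candidates
suit him.

\begin{lemma}\label{bob}
For every POVM $(N_b)$ of Bob there is a randomized rule that, given $z_1,\dots,z_m$, either
abstains or selects an outcome. Its probability $\beta_b(z_1,\dots,z_m)$ of selecting $b$
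satisfies, for all admissible $M$,
\begin{equation}
\E[f_M\beta_b]=\kappa\tr[(M\otimes N_b)\rho_1].
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
For each flag $T$, the blocks $\langle T|N_b|T\rangle$ form a POVM on $\C^D$. Diagonalize them
as $\langle T|N_b|T\rangle=\sum_lc_{Tbl}\,\phi_{Tbl}^*$, so that $\sum_{b,l}c_{Tbl}=D$.

Independently for each $i$, Bob draws $(b_i,l_i)$ with probability $c_{T_ib_il_i}/D$ and sets
$\phi_i=\phi_{T_ib_il_i}$. He marks $i$ if $|\langle\phi_i|\psi_i\rangle|^2\ge1-\epsilon$. If
exactly two indices are marked, he picks one of them uniformly and selects its outcome $b_i$.
Otherwise he abstains.

Condition on all flags and all draws. By (\ref{cap}), the marks are independent and each has
probability $q=1/(m-1)$. Index $i$ is therefore picked with the constant probability
$\frac12(m-1)q^2(1-q)^{m-2}=\kappa/m$.

Condition further on $i$ being picked. Then $\psi_i$ is uniform on the cap around $\phi_i$.
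Each $j\ne i$ is marked with probability $1/(m-1)=q$, exactly as before this conditioning, so
$\psi_j$ is still uniform on the whole sphere. The $\psi_j$ are no longer independent, but this
does not affect the mean of the additive function $f_M$. Averaging also over the flags $T_j$
with $j\ne i$ and using (\ref{fM}), one obtains the mean of $h_M(T_i,\psi)$ over the cap around
$\phi_i$.

On this cap, (\ref{cap}) shows that $1-|\langle\phi_i|\psi\rangle|^2$ has mean
$(D-1)\epsilon/D$. By symmetry the mean of $\psi$ is $(1-\epsilon)\phi_i+\epsilon I/D$, so the
mean of $\tau_\psi$ is $\sigma_{\phi_i}$. Summing over $i$ gives
\[
\E[f_M\beta_b]=\kappa\,\E_T\sum_l\frac{c_{Tbl}}D\tr[B_T(M)\sigma_{\phi_{Tbl}}].
\]
Since $\rho_1$ is block diagonal in the flag, (\ref{born}) turns this into (\ref{key}).
\end{proof}

\subsection{The two models}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $1\le j\le d^2$ let $w_j=w\min\{1,K/j\}$. Their sum $S$ satisfies
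$w\le S\le wK(1+2\ln d)=1/2$. The hidden variable is $\lambda=(J,z_1,\dots,z_m)$. The label $J$
is independent of the candidates. It equals $j$ with probability $w_j$, and $0$ with
probability $1-S$.

Let Alice's measurement be $(M_j)\in\mathcal A_k$, and put $\mu_j=\tr(M_j\rho_A)$ and
$M_j'=(w/w_j)M_j$. Each $M'_j$ is admissible. For $j\le K$ it is the effect $M_j$, and for
$j>K$ Eq.~(\ref{family}) gives $\tr M_j'\le kd/K=d/(2R)$.

If $J=j\ge1$, Alice outputs $j$ with probability $f_{M_j'}$. Otherwise she outputs a label
$a\ne j$, drawn with probability $\mu_a/(1-\mu_j)$. Note that
$\E f_{M'_j}=w\mu_j/w_j\ge\mu_j$. Thus if $\mu_j=1$ the second case has probability zero, and
such terms are omitted from the next sum. The probability that $J\ge1$ and her outcome is $a$
equals
\[
\pi_a=w\mu_a+\sum_{j\ne a}(w_j-w\mu_j)\frac{\mu_a}{1-\mu_j}\le(w+S)\mu_a\le\mu_a,
\]
where I used $w_j\le w$. If $J=0$, she outputs $a$ with probability $(\mu_a-\pi_a)/(1-S)$.
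These probabilities sum to one because $\sum_a\pi_a=S$. Altogether her outcome has the correct
distribution $\mu_a$.

Bob runs the rule of Lemma~\ref{bob} if $a=J$, and he abstains if $a\ne J$. When he selects an
outcome, he outputs it. When he abstains, he outputs $b$ with probability
$\langle\emptyset|N_b|\emptyset\rangle$. This response depends only on $a$, $\lambda$ and his
own measurement, as (\ref{cond}) requires.

By (\ref{key}), the probability that Alice outputs $a$ and Bob selects $b$ is
\[
w_a\,\E[f_{M'_a}\beta_b]=\eta\tr[(M_a\otimes N_b)\rho_1].
\]
Summing over $b$ gives $\eta\mu_a$, so she outputs $a$ while he abstains with probability
$(1-\eta)\mu_a$. Therefore
\[
p(a,b)=\eta\tr[(M_a\otimes N_b)\rho_1]+(1-\eta)\mu_a\langle\emptyset|N_b|\emptyset\rangle
=\tr[(M_a\otimes N_b)\rho].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\lambda=(z_1,\dots,z_m)$. For the measurement $(M,I-M)$, Alice gives the first outcome
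with probability $f_M$. Bob runs the rule of Lemma~\ref{bob} with probability $w$ and abstains
otherwise. He forms his output as before, but now makes no use of $a$. Equation~(\ref{key}) for
$M$ and for $I$ shows that the joint probabilities of Alice's two outcomes with his selecting
$b$ are $\eta\tr[(M\otimes N_b)\rho_1]$ and $\eta\tr[((I-M)\otimes N_b)\rho_1]$. Since
$\E f_M=\tr(M\rho_A)$, the computation ends as in part (ii).
\end{proof}

\section{Role of reversed outcomes in a polarization experiment}

I now return to two outcomes, $a=\pm1$. Suppose that Alice's settings come in $n$ antipodal
pairs $x,\bar x$, meaning that $p(a,b|\bar x,y)=p(-a,b|x,y)$. Open Question~1 of
Ref.~\cite{Vieira} asks whether such nonsignalling statistics are local whenever they have a
conditional model. That paper proves this for two-outcome measurements with uniform marginals
on both sides, and it reports computational verification for $n\le4$.

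\begin{theorem}\label{anti}
There are quantum statistics, with six antipodal pairs of settings for Alice and $32$
two-outcome settings for Bob, that have a conditional model and no local model.
\end{theorem}

\begin{proof}
First, any nonsignalling statistics with $2n$ settings for Alice and $b\in\{0,1\}$ have a
conditional model provided that
\begin{equation}
p(a|x)=\tfrac12,\qquad p(a,1|x,y)\le\frac1{4n}.
\label{rare}
\end{equation}
To see this, adapt the device of guessing the setting \cite{MP}. Let $\lambda=(x_0,J)$ consist
of a uniform setting and an independent uniform sign. Alice outputs $J$ if $x=x_0$, and $-J$
otherwise, so her outcome is uniform. If $a=J$, Bob outputs $1$ with probability
$4n\,p(J,1|x_0,y)$. In all other cases he outputs $0$. The event $x_0=x$, $J=a$ has probability
$1/(4n)$. Hence $p(a,1|x,y)$ is reproduced, and so is $p(a,0|x,y)=\frac12-p(a,1|x,y)$.

Now let the parties share five copies of $(|00\rangle+|11\rangle)/\sqrt2$, regarded as
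polarization-entangled photon pairs. Alice has six observables, each offered with both signs.
Four of them measure one of her first four photons in the basis $|0\rangle,|1\rangle$. The
other two measure the linear polarization of her fifth photon at the angles $x=0$ and
$x'=\pi/4$.

Bob's settings are pairs $(T,\vartheta)$, where $T\in\{0,1\}^4$ and $\vartheta$ is either
$y=\pi/8$ or $y'=3\pi/8$. He records a count, $b=1$, when his first four photons are found in
$|T\rangle$ and the fifth passes a polarizer at the angle $\vartheta$. A count has probability
$1/32<1/24$. So (\ref{rare}) holds with $n=6$, and a conditional model exists.

Suppose that there were a local model, and decompose it into deterministic strategies. Each
strategy $\lambda$ fixes Alice's results $T(\lambda)\in\{0,1\}^4$ for her first four
observables. A count at $(T,\vartheta)$ never occurs together with a result of Alice that
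differs from the corresponding bit of $T$. Thus a strategy of positive weight can give counts
only for $T=T(\lambda)$. Its counts, summed over $T$, therefore define a valid local response
to $\vartheta$ alone.

Summing the quantum probabilities over $T$ gives the statistics of the fifth pair. These are
$p_1=p_2=\frac12$ and $p_{12}=\frac12\cos^2\Delta$, where $\Delta$ is the angle between the
polarizers. They would have to obey (\ref{CH}). However, its right-hand side is $1$, while its
left-hand side is
$\frac12\big(3\cos^2\frac\pi8-\cos^2\frac{3\pi}8\big)=\frac12(1+\sqrt2)$.
\end{proof}

If the statistics need only be nonsignalling, five pairs suffice. Let $y\in\{\pm1\}^5$, and for
$x=1,\dots,5$ set $p(a|x)=\frac12$ and $p(a,1|x,y)=\delta_{a,y_x}/20$. Add the five reversed
settings. Then (\ref{rare}) holds with $n=5$. A local deterministic strategy of positive weight
can count only when $y$ equals Alice's string of answers, which would give
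$\sum_yp(b=1|y)\le1$. The actual value is $32/20$.

\section{Conclusion}

Once the loophole suggested in Ref.~\cite{Iannuzzi} is given the precise form (\ref{cond}), its
status is the following.
\begin{itemize}
\item[a)] With two outcomes it is closed by one deterministic setting, as was already known
\cite{Vieira}. It is not closed by including the reversed version of every setting, even for
quantum statistics (Theorem~\ref{anti}).
\item[b)] For each $k\ge3$ there are nonlocal states on which no choice of $k$-outcome
measurements for Alice and of measurements for Bob closes it. Adding all projective
measurements, numbered by rank, does not help. By (a), three is the smallest number of outcomes
for which this can happen.
\item[c)] The nonlocality of these states is invisible whenever Alice's measurements have two
outcomes, and it is revealed by projective measurements with three.
\end{itemize}

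None of this weakens the experiments \cite{Hensen,Giustina,Shalm} as tests of (\ref{local}).
The results concern how much a violation says about the kind of influence needed to explain it.

The state (\ref{state}) is obtained by a probabilistic argument and has very large dimension.
Its Bell violation relies on probabilities that vanish exactly, so it is not a proposal for an
experiment. Theorem~\ref{main} leaves open the case in which Alice may place degenerate
projectors on arbitrary labels among all $d$. Theorem~\ref{anti} leaves open whether a
nonlocal state can have a conditional model for all rank-one projective measurements when
Alice holds a single qubit.

\end{document}
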